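\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\CM}{Cohen-Macaulay}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\A}{\mathfrak{a}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ov}{\overline}
\newcommand{\eb}{\overline{e}}
\newcommand{\rb}{\overline{r}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\rt}{\rightarrow}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{plain}
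\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{s}[theorem]{}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{theorem}

\begin{document}

\title{A sharp bound for the normal reduction number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 13A30, 13D45; Secondary 13B22, 13H10, 13H15, 14F06}
\keywords{integral closure, reduction number, normal Hilbert polynomial, Sally module, Castelnuovo-Mumford regularity}

\begin{abstract}
Let $(A,\m)$ be an analytically unramified \CM\ local ring of dimension three and let $\A$ be an $\m$-primary ideal with normal Hilbert coefficients $\eb_i$. Itoh proved that $\delta = \eb_2 - \eb_1 + \eb_0 - \ell(A/\ov{\A})$ is non-negative, and that it is zero exactly when the normal reduction number of $\A$ is at most two. We prove that if $A$ contains a field then the normal reduction number is at most $\delta + 2$ and $\eb_3 \leq \binom{\delta+1}{2}$. The first bound holds without a field when $\eb_3 = 0$. For every $\delta \geq 1$ each bound is attained in $k[[x,y,z]]$, the first by an ideal with $\eb_3 = 0$. So $\delta+2$ is the optimal replacement for the bound $2$ conjectured by Itoh. In characteristic zero the bounds extend to all dimensions when the normalized blow-up has rational singularities.
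\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\m)$ be an analytically unramified \CM\ local ring of dimension $d$ with infinite residue field $k$. Let $\A$ be an $\m$-primary ideal and let $\q$ be a minimal reduction of $\A$. We write $\A_n = \ov{\A^n}$ for the integral closure of $\A^n$, and $\Gb(\A) = \bigoplus_{n \geq 0} \A_n/\A_{n+1}$. For $n \gg 0$ the length $\ell(A/\A_n)$ equals
\[
\Pb(n) = \eb_0\binom{n+d-1}{d} - \eb_1\binom{n+d-2}{d-1} + \cdots + (-1)^d \eb_d ,
\]
and the integers $\eb_i = \eb_i(\A)$ are the \emph{normal Hilbert coefficients} of $\A$. The \emph{normal reduction number} of $\A$ with respect to $\q$ is
\[
\rb_\q(\A) = \min\{ r \geq 0 \mid \A_{n+1} = \q\A_n \text{ for all } n \geq r \}.
\]
It is the number of integral closures one has to know in order to know all of them. We ask how far it is controlled by the first few $\eb_i$. Set
\[
\rho = \rho(\A) = \eb_1 - \eb_0 + \ell(A/\A_1) \quad \text{and} \quad \delta = \delta(\A) = \eb_2 - \rho .
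\]

Itoh proved that $\delta \geq 0$ for $d \geq 2$, with equality if and only if $\rb_\q(\A) \leq 2$. In that case $\Gb(\A)$ is \CM. For $d \geq 3$ he proved $\eb_3 \geq 0$, and he conjectured that in a Gorenstein ring $\eb_3 = 0$ forces $\rb_\q(\A) \leq 2$; see \cite{ItN}. He verified this when $\ov{\A} = \m$. Further cases are in \cite{CPR} and \cite{KM}, and a proof for normal ideals is proposed in \cite{Pu}. Ideals with $\delta = 1$ are studied in \cite{MORT}.

If $d = 2$ then $\delta = \sum_{n \geq 1} (n-1)\ell(\A_{n+1}/\q\A_n)$ by the formulas of Huneke \cite{Hun}, and so $\rb_\q(\A) \leq \delta+2$. These formulas rest on the inequality $\depth \Gb(\A) \geq d-1$, which is not available for $d = 3$. The bounds for reduction numbers in dimension three obtained in \cite{MS} and \cite{SY} are quadratic in the second Hilbert coefficient. Rossi's linear bound \cite{Ro} was recently extended to all dimensions in characteristic zero by Kumashiro \cite{Ku}. It concerns the $\A$-adic filtration, and its proof uses that the Rees algebra is generated in degree one. Our main result is that the two-dimensional bound survives in dimension three, whatever the depth of $\Gb(\A)$.

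\begin{theorem}\label{main}
Let $d = 3$. Assume that $A$ contains a field or that $\eb_3 = 0$. Then for every minimal reduction $\q$ of $\A$ we have
\[
\rb_\q(\A) \ \leq \ \eb_2 - \eb_1 + \eb_0 - \ell(A/\ov{\A}) + 2 \ = \ \delta + 2 .
\]
Furthermore $\ell(A/\A_n) = \Pb(n)$ for all $n \geq \delta+1$.
\end{theorem}

The same number $\delta$ bounds $\eb_3$ from above, and there is a gap below the bound.

\begin{theorem}\label{e3}
Let $d = 3$ and assume that $A$ contains a field. Then $\eb_3 \leq \binom{\delta+1}{2}$. If the inequality is strict then $\eb_3 \leq \binom{\delta}{2} + 1$.
\end{theorem}

In the situation of Itoh's conjecture we can also say exactly when $\Gb(\A)$ and the corresponding rings for the powers of $\A$ are \CM.

\begin{theorem}\label{zero}
Let $d = 3$ and assume $\eb_3 = 0$. If $\delta = 0$ then $\Gb(\A)$ is \CM, and if $\delta > 0$ then $\depth \Gb(\A) = 1$. For $n \geq 1$ the ring $\Gb(\A^n)$ is \CM\ if and only if $\ell(A/\A_n) = \Pb(n)$. In particular it is \CM\ for all $n \geq \delta+1$.
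\end{theorem}

The bounds $\delta+2$, $\delta + 1$ and $\binom{\delta+1}{2}$ cannot be lowered, even over regular rings.

\begin{theorem}\label{sharp}
Let $k$ be an infinite field, let $A = k[[x,y,z]]$ and let $j \geq 1$.
\begin{enumerate}[\rm (1)]
\item There is an $\m$-primary ideal $\A$ with $\delta = j$ and $\eb_3 = 0$ such that $\rb_\q(\A) = j+2$ for every $\q$, and $\ell(A/\A_j) \neq \Pb(j)$.
\item There is an $\m$-primary ideal with $\delta = j$ and $\eb_3 = \binom{j+1}{2}$.
\item There is a normal $\m$-primary ideal with $\eb_3 = 0$ and $\rb_\q(\A) = j+2$ for every $\q$.
\end{enumerate}
\end{theorem}

So Itoh's conjecture does not hold as stated, and neither does \cite[Theorem 1.2]{Pu}; see Remark \ref{error}. What is true under the hypothesis $\eb_3 = 0$ is given by Theorems \ref{main} and \ref{zero}.

In higher dimensions we need a hypothesis on the normalized blow-up.

\begin{theorem}\label{higher}
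Let $A$ be a \CM\ local domain of dimension $d \geq 3$, essentially of finite type over a field of characteristic zero. Assume that $\Proj \bigoplus_{n \geq 0}\A_n$ has rational singularities. Then $\rb_\q(\A) \leq \delta+2$ for every $\q$, and $\ell(A/\A_n) = \Pb(n)$ for $n \geq \delta+1$. Furthermore for $3 \leq i \leq d$ we have
\[
0 \leq \eb_i \leq \binom{\delta+1}{i-1},
\]
and if $\eb_i = 0$ then $\eb_j = 0$ for $i \leq j \leq d$.
\end{theorem}

Two cases are left open. We do not know whether $\rb_\q(\A) \leq \delta+2$ holds for $d = 3$ when $A$ contains no field and $\eb_3 > 0$. We also make no claim for $d \geq 4$ without a vanishing hypothesis such as the one in Definition \ref{V}.

The proof of Theorem \ref{main} is in three steps.

\emph{First step:}\\
The number $\rb_\q(\A)$ is read off from the generators of the Sally module $S$ of the filtration $\{\A_n\}$; see \cite{Vas} and \cite{CPR}. We compute the local cohomology of $S$ from that of $L = \bigoplus_{n \geq 1} A/\A_n$. The systematic use of $L$ is due to Puthenpurakal \cite{Pu5}, \cite{Pu}. When $A$ contains a field we regard $S$ as a submodule of a free module over $k[X_1,\ldots,X_d]$, as Kumashiro does for the adic filtration in \cite{Ku}.

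\emph{Second step:}\\
For $d = 3$ the module $S$ defines a vector bundle $\Sc$ on $\PP^2$. The key observation is that a vanishing theorem of Itoh says precisely that $\E = \Sc^\vee(-2)$ is \emph{$0$-regular}, and that $\delta$ is the \emph{first Chern class} of $\E$. See Theorem \ref{key}.

\emph{Third step:}\\
We return from $\E$ to $\Sc$ by the isomorphism $\E^\vee \cong (\bigwedge^{\rho-1}\E)(-\delta)$. This use of exterior powers is classical in the study of regularity; see \cite[Section 1.8]{Laz}. On $\PP^2$ it works in every characteristic. If $A$ contains no field then there is no vector bundle, but for $\eb_3 = 0$ a linear presentation of $H^1(L)$ takes its place.

The paper is arranged as follows. Section two fixes notation and states the results of Itoh that we use. In section three we study the Sally module and its dual. In section four we prove the bounds for rings containing a field. Section five treats the case $\eb_3 = 0$ for all rings. Section six deals with higher dimensions, and the examples are in section seven.

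\section{Preliminaries}

\begin{s}\label{setup}
In sections two to six, $A$, $\A$ and $\q = (a_1,\ldots,a_d)$ are as in the introduction, and $d \geq 3$. We set $\A_n = \q^n = A$ for $n \leq 0$. Note that $\A_n = \ov{\q^n}$. As $A$ is analytically unramified, $\bigoplus_{n \geq 0}\A_n t^n$ is a finite $A[\q t]$-module. Integral closure of $\m$-primary ideals commutes with completion. For both facts see \cite[Chapter 9]{HS}. So we may replace $A$ by its completion whenever this is convenient.
\end{s}

\begin{s}
Let $T = A[X_1,\ldots,X_d]$ be standard graded, and let it act on $A[t,t^{-1}]$ through $X_i \mapsto a_it$. Set $\bX = X_1,\ldots,X_d$. For a graded $T$-module $V$ we write $H^i(V)$ for local cohomology with support in $(\bX)$ and $H_i(\bX;V)$ for Koszul homology. Thus $H_i(\bX;V)_n$ is a subquotient of a direct sum of $\binom{d}{i}$ copies of $V_{n-i}$. Set
\[
\R = \bigoplus_{n \in \Z}\A_nt^n \quad \text{and} \quad L = A[t,t^{-1}]/\R = \bigoplus_{n \geq 1} A/\A_n .
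\]
The grading of $L$ differs by one from that in \cite{Pu5} and \cite{Pu}.
\end{s}

\begin{s}\label{itoh}
We use the following two theorems of Itoh. They hold in every analytically unramified \CM\ local ring of dimension at least two.
\begin{enumerate}[\rm (a)]
\item \cite[Theorem 2]{It}. Let $\N = (t^{-1}, \q t)\R$. Then $H^0_\N(\R) = H^1_\N(\R) = 0$, and $H^2_\N(\R)_n = 0$ for $n \leq 0$.
\item \cite[Theorem 2]{ItN}. We have $\delta \geq 0$, and $\delta = 0$ if and only if $\rb_\q(\A) \leq 2$.
\end{enumerate}
We also have $\A_2 \cap \q = \q\A_1$ by \cite[Theorem 1]{It}; see also \cite[4.7]{Hun}. So if $\delta = 0$ then $\A_{n+1} \cap \q = \q\A_n$ for all $n \geq 0$, and $\Gb(\A)$ is \CM\ by the criterion of Valabrega and Valla \cite{VV}.
\end{s}

\begin{lemma}\label{L}
We have $H^0(L) = 0$ and $H^1(L)_n = 0$ for $n \leq 0$. If $H^1(L) \neq 0$ then $\depth \Gb(\A) = 1$.
\end{lemma}
\begin{proof}
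As $t^{-1} \in \N$ is a unit in $A[t,t^{-1}]$, we have $H^i_\N(L) \cong H^{i+1}_\N(\R)$ for all $i$. Every element of $L$ is killed by a power of $t^{-1}$, so $H^i_\N(L) = H^i(L)$. The first assertion now follows from \ref{itoh}(a).

The module $L$ is the union of the submodules $(0 :_L t^{-j})$ for $j \geq 1$. The first of these is $\Gb(\A)(-1)$, and the successive quotients are again shifts of $\Gb(\A)$. Hence $H^0(\Gb(\A)) = 0$, and $H^1(\Gb(\A)) = 0$ would imply $H^1(L) = 0$.
\end{proof}

\begin{s}\label{reg}
A coherent sheaf $\mathcal{F}$ on $\PP^m_k$ is \emph{$r$-regular} if $H^i(\mathcal{F}(r-i)) = 0$ for all $i \geq 1$. In that case $H^i(\mathcal{F}(n)) = 0$ for $i \geq 1$ and $n \geq r-i$. Furthermore the module $\bigoplus_{n \geq r}H^0(\mathcal{F}(n))$ is generated in degree $r$ and has a linear resolution. In particular a $0$-regular sheaf is globally generated and has a \emph{linear presentation}
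\[
\Oc(-1)^b \rt \Oc^a \rt \mathcal{F} \rt 0.
\]
A tensor product of $0$-regular vector bundles is $0$-regular. See \cite[Section 1.8]{Laz}.
\end{s}

\section{The Sally module and its dual}

\begin{s}
Consider the graded $T$-modules
\[
S = \bigoplus_{n \geq 2} \A_n/\q^{n-1}\A_1 \quad \text{and} \quad C = \bigoplus_{n \geq 1} A/\q^{n-1}\A_1 .
\]
Up to a shift, $S$ is the Sally module of $\{\A_n\}$ with respect to $\q$. It is finitely generated over $T$ and its components have finite length, so it is killed by a power of $\m$. We have an exact sequence
\begin{equation}\label{SCL}
0 \rt S \rt C \rt L \rt 0 .
\end{equation}
Let $p(n)$ be the Hilbert polynomial of $S$. Binomial coefficients involving $n$ are read as polynomials in $n$.
\end{s}

\begin{lemma}\label{S}
\begin{enumerate}[\rm (1)]
\item $H^0(S) = H^1(S) = 0$, and $H^{i+1}(S) \cong H^i(L)$ for $1 \leq i \leq d-2$.
\item $H_0(\bX;S)_n = \A_n/\q\A_{n-1}$ for $n \geq 2$.
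\item $\ell(S_n) - p(n) = \Pb(n) - \ell(A/\A_n)$ for $n \geq 1$, and
\[
p(n) = \rho\binom{n+d-2}{d-1} - \sum_{i=2}^d (-1)^i\, \eb_i \binom{n+d-1-i}{d-i}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $j \geq 1$ set $C^j = \bigoplus_{n \geq 1}\q^{n-j}/\q^{n-1}\A_1$. These are $T$-submodules of $C$ whose union is $C$. As $a_1,\ldots,a_d$ is a regular sequence, we have
\[
C^1 \cong (A/\A_1)[\bX](-1) \quad \text{and} \quad C^j/C^{j-1} \cong (A/\q)[\bX](-j) \quad \text{for } j \geq 2.
\]
So $H^i(C) = 0$ for $i < d$, and (1) follows from (\ref{SCL}) and Lemma \ref{L}. Assertion (2) holds because $\q^{n-1}\A_1 \subseteq \q\A_{n-1}$ for $n \geq 2$.

As $\ell(A/\q) = \eb_0$, the filtration of $C$ also gives
\[
\ell(C_n) = \eb_0\binom{n+d-1}{d} - \bigl(\eb_0 - \ell(A/\A_1)\bigr)\binom{n+d-2}{d-1} \quad \text{for all } n \geq 1 .
\]
Now (3) follows from $\ell(S_n) = \ell(C_n) - \ell(A/\A_n)$.
\end{proof}

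\begin{definition}\label{V}
We say that $\A$ \emph{satisfies} (V) if $H^i(L)_n = 0$ for $1 \leq i \leq d-2$ and all $n \leq 0$.
\end{definition}

By Lemma \ref{L}, \emph{every $\m$-primary ideal satisfies {\rm (V)} when $d = 3$.}

\begin{s}\label{field}
Assume that $A$ contains a field. After completing we may assume $k \subseteq A$. Then $S$ is a finitely generated graded module over $k[\bX] \subseteq T$, and $\dim_k S_n = \ell(S_n)$. Let $\Sc$ be the associated sheaf on $\PP^{d-1}_k$. By Lemma \ref{S}(1) we have
\begin{equation}\label{coh}
H^0(\Sc(n)) = S_n \quad \text{and} \quad H^i(\Sc(n)) \cong H^i(L)_n \quad \text{for } 1 \leq i \leq d-2, \ n \in \Z .
\end{equation}
\end{s}

\begin{theorem}\label{key}
Assume that $A$ contains a field, that $\A$ satisfies {\rm (V)} and that $S \neq 0$. Then $\Sc$ is a vector bundle of rank $\rho \geq 1$. The bundle $\E = \Sc^\vee(-2)$ is $0$-regular and $c_1(\E) = \delta$.
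\end{theorem}
\begin{proof}
The components of $H^i(S)$ have finite length and vanish in large degrees. By (V) and Lemma \ref{S}(1), the module $H^i(S)$ therefore has finite length for $i < d$. By local duality $\Ext^j_{k[\bX]}(S,k[\bX])$ has finite length for $j > 0$. So $\Sc$ is locally free, and it is non-zero by (\ref{coh}). On a line its Hilbert polynomial is the $(d-2)$-nd difference of $p(n)$, which is $\rho n - \eb_2$. So $\Sc$ has rank $\rho$ and $c_1(\Sc(2)) = \rho - \eb_2 = -\delta$.

Let $1 \leq j \leq d-1$ and set $i = d-1-j$. By Serre duality $H^j(\E(-j))$ is dual to
\[
H^i(\Sc(j+2-d)) = H^i(\Sc(1-i)).
\]
For $i = 0$ this is $S_1 = 0$. For $1 \leq i \leq d-2$ it is $H^i(L)_{1-i}$, which is zero by (V).
\end{proof}

\section{Bounds for rings containing a field}

\begin{lemma}\label{wedge}
Let $\E$ be a vector bundle of rank $\rho \geq 1$ on $\PP^m_k$ with $c_1(\E) = \delta$. Assume one of the following:
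\begin{enumerate}[\rm (a)]
\item $m = 2$ and $\E$ has a linear presentation;
\item $k$ has characteristic zero and $\E$ is $0$-regular.
\end{enumerate}
Then $\E^\vee$ is $\delta$-regular.
\end{lemma}
\begin{proof}
Set $\mathcal{F} = \bigwedge^{\rho-1}\E$. As $\E^\vee \cong \mathcal{F}(-\delta)$, it suffices to show that $\mathcal{F}$ is $0$-regular. This is clear if $\rho = 1$, so let $\rho \geq 2$. In case (b), $\mathcal{F}$ is a direct summand of $\E^{\otimes(\rho-1)}$ and we use \ref{reg}.

In case (a), a presentation $\Oc(-1)^b \rt \Oc^a \rt \E \rt 0$ induces a presentation
\[
\Oc(-1)^b \otimes \textstyle\bigwedge^{\rho-2}\Oc^a \xrightarrow{\ \phi\ } \bigwedge^{\rho-1}\Oc^a \rt \mathcal{F} \rt 0 .
\]
Let $\K$ be the image of $\phi$. On $\PP^2$ the functor $H^2$ is right exact, and $H^2(\Oc(-2)) = 0$. So $H^2(\mathcal{F}(-2)) = 0$ and $H^2(\K(-1)) = 0$. As $H^1(\Oc(-1)) = 0$, the group $H^1(\mathcal{F}(-1))$ embeds in $H^2(\K(-1))$. Thus it is zero too.
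\end{proof}

\begin{theorem}\label{bound}
Assume that $A$ contains a field, and that either $d = 3$, or $k$ has characteristic zero and $\A$ satisfies {\rm (V)}. Then $\rb_\q(\A) \leq \delta+2$, and $\ell(A/\A_n) = \Pb(n)$ for $n \geq \delta+1$.
\end{theorem}
\begin{proof}
If $S = 0$ then both assertions follow from Lemma \ref{S}. Let $S \neq 0$. By Theorem \ref{key}, \ref{reg} and Lemma \ref{wedge}, the bundle $\Sc = \E^\vee(-2)$ is $(\delta+2)$-regular. As $S_n = H^0(\Sc(n))$ for all $n$, the module $S$ is generated in degrees at most $\delta+2$. By Lemma \ref{S}(2) this means that $\A_{n+1} = \q\A_n$ for $n \geq \delta+2$.

For $n \geq \delta+1$ the higher cohomology of $\Sc(n)$ vanishes. So $\ell(S_n) = p(n)$, and we use Lemma \ref{S}(3).
\end{proof}

\begin{remark}
Let $d = 3$ and assume that $A$ contains a field. Theorem \ref{bound} shows that $\ov{\A^n}$ is a normal ideal for all $n \geq \delta+2$, as $\A_{nj} = \q^{n(j-1)}\A_n \subseteq (\A_n)^j$. If $\A$ itself is normal and $k$ has characteristic zero, then also $\rb_\q(\A) \leq \rho+1$ by \cite[Theorem 1.2]{Ku}. Adding the two bounds we get $\rb_\q(\A) \leq (\eb_2+3)/2$.
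\end{remark}

\begin{s}\label{Serre}
Let $\E$ be a globally generated vector bundle of rank $\rho \geq 1$ on $\PP^m_k$ with $c_1(\E) = \delta$. At each point, the $(\rho-1)$-tuples of global sections which are dependent there have codimension at least two among all tuples. As $k$ is infinite, a general tuple is therefore independent outside a closed set of codimension at least two. It gives an exact sequence
\begin{equation}\label{ext}
0 \rt \Oc^{\rho-1} \rt \E \rt \I_\Gamma(\delta) \rt 0,
\end{equation}
where the subscheme $\Gamma$ is empty or has codimension two.
\end{s}

\begin{proposition}\label{coeff}
Assume that $A$ contains a field and that $\A$ satisfies {\rm (V)}. For $3 \leq i \leq d$ we have $0 \leq \eb_i \leq \binom{\delta+1}{i-1}$. If $i < d$ and $\eb_i = 0$ then $\eb_{i+1} = 0$.
\end{proposition}
\begin{proof}
If $S = 0$ then $p = 0$, so $\eb_i = 0$ for all $i \geq 2$. Let $S \neq 0$. For a linear subspace $\Lambda$ of $\PP^{d-1}$ we have
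\[
H^j(\Sc|_\Lambda(n)) = 0 \quad \text{for } j < \dim\Lambda \text{ and } n \leq 0 .
\]
Indeed this holds for $\Lambda = \PP^{d-1}$ by (\ref{coh}) and (V), and it passes from a linear space to a hyperplane by the restriction sequence.

Let $\dim\Lambda = i-1$. The Hilbert polynomial of $\Sc|_\Lambda$ is the $(d-i)$-th backward difference of $p$. By Lemma \ref{S}(3) its value at $0$ is $(-1)^{i-1}\eb_i$. So Serre duality gives
\begin{equation}\label{ei}
\eb_i = \dim_k H^{i-1}(\Sc|_\Lambda) = \dim_k H^0(\E|_\Lambda(2-i)).
\end{equation}
Now apply (\ref{ext}) to $\E|_\Lambda$. As $i \geq 3$, we get
\[
0 \leq \eb_i \leq \dim_k H^0(\Oc_\Lambda(\delta+2-i)) = \binom{\delta+1}{i-1}.
\]

Suppose $\eb_i = 0$ and let $\Lambda$ be a hyperplane in a linear subspace $\Lambda'$. By (\ref{ei}) we have $H^0(\E|_\Lambda(n)) = 0$ for $n \leq 2-i$. So the dimension of $H^0(\E|_{\Lambda'}(n))$ is constant for $n \leq 2-i$, and hence it is zero. By (\ref{ei}) for $\Lambda'$ we get $\eb_{i+1} = 0$.
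\end{proof}

\begin{proof}[Proof of Theorem \ref{e3}]
We may assume $S \neq 0$. Consider (\ref{ext}) on $\PP^2$ and let $\gamma$ be the degree of the finite scheme $\Gamma$. By (\ref{ei}) we have
\[
\eb_3 = \dim_k H^0(\E(-1)) = \dim_k H^0(\I_\Gamma(\delta-1)).
\]
As $H^1(\E(-1)) = 0$ and $H^2(\Oc(-1)) = 0$, we have $H^1(\I_\Gamma(\delta-1)) = 0$. Therefore $\eb_3 = \binom{\delta+1}{2} - \gamma$.

Assume $\gamma > 0$. Then $\I_\Gamma$ is not locally free, so (\ref{ext}) does not split. Hence $\Ext^1(\I_\Gamma(\delta),\Oc) \neq 0$, and $H^1(\I_\Gamma(\delta-3)) \neq 0$ by Serre duality. A finite scheme of degree $\gamma$ imposes independent conditions on forms of every degree $\geq \gamma-1$. So $\gamma \geq \delta-1$, and $\eb_3 \leq \binom{\delta}{2}+1$.
\end{proof}

\section{The case $\eb_3 = 0$}

In this section $d = 3$, and we do not assume that $A$ contains a field. Note that $\Pb(0) = -\eb_3$ and
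\begin{equation}\tag{$\dagger$}
p(n) = \rho\binom{n+1}{2} - \eb_2\, n + \eb_3, \qquad \Pb(1) - \ell(A/\A_1) = \delta - \eb_3 .
\end{equation}

\begin{lemma}\label{linear}
Let $M$ be a graded $T$-module of finite length. Assume that $M$ is generated by $M_1$, and that the kernel of $M_1 \otimes_A T \rt M$ is generated in degree two. Let $\mu$ be the minimal number of generators of the $A$-module $M_1$. Then $M_n = 0$ for $n > \mu$.
\end{lemma}
\begin{proof}
By Nakayama's lemma we may replace $M$ by $M/\m M$. So we have a presentation
\[
k[\bX](-2)^a \rt k[\bX](-1)^\mu \rt M \rt 0,
\]
and we may assume $\mu \geq 1$. As $M$ has finite length, we get an exact sequence of vector bundles on $\PP^2$
\[
0 \rt \K \rt \Oc(-2)^a \rt \Oc(-1)^\mu \rt 0 ,
\]
with $\K \neq 0$. Dualizing, we see that $\K^\vee(-2)$ has a linear presentation and first Chern class $\mu$. By Lemma \ref{wedge}(a), $\K$ is $(\mu+2)$-regular. So for $n > \mu$ we have $H^1(\K(n)) = 0$, and thus $M_n = 0$.
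\end{proof}

\begin{theorem}\label{structure}
Assume $d = 3$ and $\eb_3 = 0$. Set $M = H^1(L)$.
\begin{enumerate}[\rm (1)]
\item $\ell(M_n) = \Pb(n) - \ell(A/\A_n)$ for $n \geq 1$. In particular $\ell(M_1) = \delta$.
\item $M$ is generated by $M_1$, and the kernel of $M_1 \otimes_A T \rt M$ is generated in degree two.
\item $M_n = 0$ for $n > \delta$.
\item $\A_n/\q\A_{n-1} \cong H_2(\bX;M)_n$ for $n \geq 3$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{S}(1), the only local cohomology modules of $S$ which can be non-zero are $H^2(S) \cong M$ and $N = H^3(S)$. By Lemma \ref{L} we have $M_n = 0$ for $n \leq 0$, so $M$ has finite length. As $S$ is a finitely generated module over a polynomial ring with Artinian coefficient ring, the Grothendieck-Serre formula gives
\[
\ell(S_n) - p(n) = \ell(M_n) - \ell(N_n) \quad \text{for all } n \in \Z .
\]
For $n = 0$ this reads $\ell(N_0) = p(0) = \eb_3 = 0$. The functor $H^3$ is right exact, so $N/X_1N = H^3(S/X_1S) = 0$. Hence $N_n = 0$ for all $n \geq 0$. Now (1) follows from Lemma \ref{S}(3) and $(\dagger)$. We also get
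\begin{equation}\label{HN}
H_i(\bX;N)_n = 0 \quad \text{for } n \geq i .
\end{equation}

Consider the exact triangle $M[-2] \rt \mathbf{R}\Gamma_{(\bX)}(S) \rt N[-3]$ and tensor it with the Koszul complex on $\bX$. The middle term becomes the Koszul complex of $S$. The long exact sequence in homology gives an isomorphism $H_2(\bX;N) \cong H_0(\bX;M)$ and an exact sequence
\[
0 \rt H_2(\bX;M) \rt H_0(\bX;S) \rt H_3(\bX;N) \rt H_1(\bX;M) \rt 0,
\]
all maps being of degree zero. Assertion (4) follows from (\ref{HN}) and Lemma \ref{S}(2).

By (\ref{HN}) we also have $H_0(\bX;M)_n = 0$ for $n \geq 2$ and $H_1(\bX;M)_n = 0$ for $n \geq 3$. So $M_1 \otimes_A T \rt M$ is surjective. Its kernel $K$ is zero in degrees $\leq 1$ and satisfies $K/(\bX)K \cong H_1(\bX;M)$. This proves (2). Finally (3) follows from (1), (2) and Lemma \ref{linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
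If $A$ contains a field, use Theorem \ref{bound}. Assume $\eb_3 = 0$. By Theorem \ref{structure}(3) we have $H_2(\bX;M)_n = 0$ for $n \geq \delta+3$. So $\A_n = \q\A_{n-1}$ for these $n$, by \ref{structure}(4). The assertion on $\Pb$ follows from \ref{structure}(1) and (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
If $\delta = 0$ then $\Gb(\A)$ is \CM\ by \ref{itoh}. If $\delta > 0$ then $H^1(L) \neq 0$ by \ref{structure}(1), and $\depth\Gb(\A) = 1$ by Lemma \ref{L}.

The normal Hilbert polynomial of $\A^n$ is $j \mapsto \Pb(nj)$. So $\eb_3(\A^n) = 0$, and $(\dagger)$ gives $\delta(\A^n) = \Pb(n) - \ell(A/\A_n)$. Now apply the first part to $\A^n$ and use Theorem \ref{main}.
\end{proof}

\section{Blow-ups with rational singularities}

The following argument is the one used by Sancho de Salas \cite{SdS} to relate vanishing theorems to blow-up algebras.

\begin{proof}[Proof of Theorem \ref{higher}]
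By Theorem \ref{bound} and Proposition \ref{coeff} it suffices to verify (V). Set $X = \Proj\bigoplus_{n \geq 0}\A_nt^n$, and let $1 \leq i \leq d-2$ and $n \leq 0$. As $A$ is \CM, we have $H^j(A[t,t^{-1}]) = H^j_\m(A)[t,t^{-1}] = 0$ for $j < d$. Therefore
\[
H^i(L)_n \cong H^{i+1}(\R)_n \cong H^i(X,\Oc_X(n)).
\]
Let $\pi \colon Y \rt X$ be a resolution of singularities, let $E \subseteq Y$ be the fiber over $\m$, and set $\mathcal{N} = \pi^*\Oc_X(n)$. As $X$ has rational singularities, $H^i(X,\Oc_X(n)) = H^i(Y,\mathcal{N})$.

The line bundle $\mathcal{N}^{-1}$ is globally generated, and $Y \rt \Spec A$ is projective and birational. So $H^j(Y,\omega_Y \otimes \mathcal{N}^{-1}) = 0$ for $j > 0$, by the relative Kawamata-Viehweg vanishing theorem \cite[Theorem 1-2-3]{KMM}. The completion of this module is Matlis dual to $H^{d-j}_E(Y,\mathcal{N})$; see \cite[p.\ 188]{Lip}. Thus $H^i_E(Y,\mathcal{N}) = 0$, and $H^i(Y,\mathcal{N})$ embeds in $H^i(Y \setminus E,\mathcal{N})$.

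The punctured spectrum $U$ of $A$ is an open subscheme of $X$ on which $\Oc_X(n)$ is trivial, and $Y \setminus E = \pi^{-1}(U)$. So
\[
H^i(Y \setminus E,\mathcal{N}) \cong H^i(U,\Oc_U) \cong H^{i+1}_\m(A) = 0 . \qedhere
\]
\end{proof}

\section{Sharpness of the bounds}

The shape of the ideals below is suggested by the normal ideal of Huckaba and Huneke \cite{HH}. The idea of using a hyperelliptic curve to obtain a large normal reduction number is due to Okuma, Watanabe and Yoshida \cite{OWY}, who worked in dimension two.

\begin{s}\label{family}
Let $k$ be an infinite field. Fix integers $w \geq 1$ and $s \geq 2$, and a multiple $c$ of $w$ with $\alpha = c - sw \geq 0$. Grade $R = k[x,y,z]$ by $\deg x = \deg y = 1$ and $\deg z = w$. Choose distinct $\beta_1,\ldots,\beta_s \in k$ and distinct $\gamma_1,\ldots,\gamma_{c-1} \in k$. Set
\[
f = \prod_{i=1}^s (z - \beta_iy^w), \qquad g = \prod_{j=1}^{c-1}(x - \gamma_jy), \qquad J = (f,g).
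\]
Then $J$ is the intersection of the $\nu = s(c-1)$ primes $(z - \beta_iy^w, x - \gamma_jy)$. With the convention $J^i = R$ for $i \leq 0$, define
\[
F_n = \bigoplus_{j \geq 0}(J^{n-j})_{cn+j} \quad \text{for } n \geq 1 .
\]
Thus $F_1 = J_c \oplus R_{\geq c+1}$. Let $A = k[[x,y,z]]$ and $\A = F_1A$.
\end{s}

\begin{lemma}\label{closure}
$F_n$ is the integral closure of the ideal $F_1^n$. Hence $\A_n = F_nA$.
\end{lemma}
\begin{proof}
Let $\phi = \sum_N \phi_N$ be the decomposition of $\phi \in R$ into homogeneous parts. For a minimal prime $\p$ of $J$ let $\ord_\p$ be the order valuation of $R_\p$. The functions
\[
v_0(\phi) = \min\{N \mid \phi_N \neq 0\} \quad \text{and} \quad v_\p(\phi) = \min_N\{N + \ord_\p\phi_N\}
\]
are valuations. As $J$ is a radical complete intersection, $J^i = \bigcap_\p \p^{(i)}$. So
\[
F_n = \{\phi \in R \mid v_0(\phi) \geq cn \text{ and } v_\p(\phi) \geq (c+1)n \text{ for all } \p\}.
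\]
It follows that $F_n$ is an integrally closed ideal containing $F_1^n$.

It remains to show that $v(F_n) \geq n\,v(F_1)$ for every discrete valuation $v$ which is non-negative on $R$. Set
\[
\lambda = \min\{v(x), v(y), v(z)/w\}, \qquad \epsilon = \min\{\lambda,\ v(f) - sw\lambda,\ v(g) - (c-1)\lambda\}.
\]
A form of degree $N$ has value at least $N\lambda$, so $\epsilon \geq 0$. For $i \geq 0$, a form of degree $N$ in $J^i$ has value at least $N\lambda + i\epsilon$. As $\lambda \geq \epsilon$, we get $v(F_n) \geq n(c\lambda+\epsilon)$.

We claim that $v(F_1) \leq c\lambda+\epsilon$. If $v(u) = \lambda$ for some $u \in \{x,y\}$, then one of the elements $u^{c+1}$, $u^\alpha f$, $ug$ of $F_1$ has value $c\lambda+\epsilon$. Otherwise $v(z) = w\lambda < v(y^w)$. Then $v(f) = sw\lambda$, and $z^{\alpha/w}f \in F_1$ has value $c\lambda$.
\end{proof}

\begin{lemma}\label{count}
For $n \geq 1$ set
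\[
h(n) = \sum_{\substack{a+b = n+1 \\ a,b \geq 1}} \dim_k R_{c-w-2-a\alpha-b}.
\]
There is a polynomial $q$ with $q(0) = 0$ such that $\ell(A/\A_n) = q(n) - h(n)$ for all $n \geq 1$. If $h(n) = h_\infty$ for all $n \gg 0$, then $\eb_3 = h_\infty$ and $\delta = h(1)$.
\end{lemma}
\begin{proof}
By Lemma \ref{closure},
\[
\ell(A/\A_n) = \dim_k R_{<cn} + \sum_{j=0}^{n-1}\dim_k(R/J^{n-j})_{cn+j}.
\]
Let $\mathfrak{n} = (x,y,z)R$. The ring $R/J^i$ is \CM\ of dimension one and $y$ is a parameter of degree one. Every homogeneous component of $(R/J^i)_y$ has dimension $\nu\binom{i+1}{2}$. So
\[
\dim_k(R/J^i)_N = \nu\binom{i+1}{2} - \dim_k H^1_{\mathfrak{n}}(R/J^i)_N .
\]
The ideal $J^i$ has the resolution
\[
0 \rt \bigoplus_{\substack{a+b=i+1 \\ a,b \geq 1}} R(-asw-b(c-1)) \rt \bigoplus_{\substack{a+b=i \\ a,b \geq 0}} R(-asw-b(c-1)) \rt J^i \rt 0 .
\]
So $H^1_{\mathfrak{n}}(R/J^i)$ is the kernel of the map induced on $H^3_{\mathfrak{n}}$ by the first arrow. Recall that $H^3_{\mathfrak{n}}(R)_N$ is dual to $R_{-N-w-2}$.

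Take $i = n-j$ and $N = cn+j$. For the summands of the middle term we have
\[
N - asw - b(c-1) = (c+1)j + a\alpha + b \geq 0,
\]
so they have no top local cohomology in degree $N$. For the summands of the left term the corresponding number is $(c+1)j + a\alpha + b - c$, which is positive for $j \geq 1$. Therefore $H^1_{\mathfrak{n}}(R/J^{n-j})_{cn+j}$ is zero for $j \geq 1$ and has dimension $h(n)$ for $j = 0$. This proves the formula, with
\[
q(n) = \sum_{i=1}^{cn/w}\binom{wi+1}{2} + \nu\binom{n+2}{3}.
\]
As $w$ divides $c$, this is a polynomial in $n$ which vanishes at $0$.

If $h$ is eventually equal to $h_\infty$ then $\Pb = q - h_\infty$. So $\eb_3 = -\Pb(0) = h_\infty$, and $\delta = q(1) - \ell(A/\A_1) = h(1)$ by $(\dagger)$.
\end{proof}

\begin{s}\label{top}
Suppose that $h(n) = 0$ for $n > j$ and $h(j) > 0$, where $j \geq 1$. Set $h(0) = 0$. Then $\eb_3 = 0$, and $\ell(M_n) = h(n)$ for $n \geq 0$ by Theorem \ref{structure}. The module $H_2(\bX;M)_n$ is zero for $n > j+2$. For $n = j+2$ it is the cokernel of a map $M_{j-1} \rt M_j^3$. So by \ref{structure}(4), if $3h(j) > h(j-1)$ then $\rb_\q(\A) = j+2$ for every minimal reduction $\q$.
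\end{s}

\begin{proof}[Proof of Theorem \ref{sharp}]
We use the ideals of \ref{family}.

(1) Take $w = j+2$, $s = 2$ and $c = 3w$, so that $\alpha = w$. Only the term with $a = 1$ can contribute to $h(n)$. It gives
\[
h(n) = \dim_k R_{j-n} = \max\{j+1-n, 0\}.
\]
So $\eb_3 = 0$ and $\delta = j$, and $\Pb(j) - \ell(A/\A_j) = h(j) = 1$. As $h(j-1) \leq 2$, we get $\rb_\q(\A) = j+2$ from \ref{top}.

(2) Take $w = j+2$, $s = 2$ and $c = 2w$, so that $\alpha = 0$. Then $h(n) = \sum_{b=1}^n \dim_k R_{j-b}$. So $\delta = h(1) = j$ and $\eb_3 = h_\infty = \binom{j+1}{2}$.

(3) Take $w = 1$, $s = j+3$ and $c = s+1$, so that $\alpha = 1$. Then $f$ and $g$ both have degree $s$, and $F_1 = \mathfrak{n}J + \mathfrak{n}^{c+1}$ with $\mathfrak{n} = (x,y,z)R$. For $0 \leq i \leq n$ the ideal $J^{n-i}$ is generated in a single degree. Hence the ideal $(\mathfrak{n}J)^{n-i}\mathfrak{n}^{(c+1)i} \subseteq F_1^n$ is generated by all of $(J^{n-i})_{cn+i}$. So $F_1^n = F_n$, and $\A$ is normal. We have $h(n) = n\dim_k R_{j-n}$. Thus $\eb_3 = 0$, $h(j) = j$ and $h(j-1) = 3(j-1)$. Again $\rb_\q(\A) = j+2$ by \ref{top}.
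\end{proof}

\begin{example}\label{small}
The case $j = 1$ of (3) includes the normal ideal
\[
\A = \m\,(x^4 - y^4,\ z^4 - y^4) + \m^6 \ \subseteq \ \mathbb{C}[[x,y,z]].
\]
Here $q(n) = \binom{5n+2}{3} + 16\binom{n+2}{3}$, while $h(1) = 1$ and $h(n) = 0$ for $n \geq 2$. So $\ell(A/\A) = 50$ and $(\eb_0,\eb_1,\eb_2,\eb_3) = (141,100,10,0)$. The Hilbert series of the associated graded ring is
\[
\sum_{n \geq 0}\ell(\A^n/\A^{n+1})\,t^n = \frac{50 + 84t + 4t^2 + 4t^3 - t^4}{(1-t)^3}.
\]
The negative coefficient shows directly that this ring is not \CM.
\end{example}

\begin{remark}\label{error}
Example \ref{small} contradicts \cite[Theorem 1.2]{Pu}. The argument given there breaks down in the proof of \cite[Theorem 7.16(6)]{Pu}. For a filtration $\mathcal{H}$, the $n$-th term of the $l$-th Veronese of the shifted filtration $\mathcal{H}(1)$ is $\mathcal{H}_{nl+1}$, whereas it is taken there to be $\mathcal{H}_{(n+1)l}$. No result of \cite{Pu} is used in the present paper.
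\end{remark}

\end{document}
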